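\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{M}}

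\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}

\title{Integral functions on Teichm\"uller space and their Berkovich spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ring of holomorphic functions on complex Teichm\"uller space whose Laurent expansion at one maximally degenerate cusp has integer coefficients. Neither modularity nor a growth condition is imposed. We prove that this ring is the ring of global analytic functions on the Poineau--Turchetti Schottky space over $\Z$, and that its Berkovich spectrum is that space. So classical Teichm\"uller space, together with a single cusp, determines the Teichm\"uller spaces of Mumford curves over all non-Archimedean fields. Culler--Vogtmann Outer space is the tropicalization of the spectrum and, for $g\geq 3$, the automorphism group of the topological ring is $\Out(F_g)$.
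\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix $g\geq 2$, put $d=3g-3$, and let $\calT_{g,\C}$ be the Teichm\"uller space of a closed oriented surface $\Sigma$ of genus $g$. This space has several counterparts. Culler and Vogtmann \cite{CV86} replace marked Riemann surfaces by metric graphs marked by the free group $F_g$, and obtain \emph{Outer space} $\CV_g$. Gerritzen and Herrlich \cite{Ger83, Her87} construct a space of marked Mumford curves over a non-Archimedean field. Ulirsch \cite{Uli21} builds a non-Archimedean Teichm\"uller space for all stable curves and shows that its locus $\calT_g^{\mathrm{Mum}}$ of smooth Mumford curves retracts onto $\CV_g$. Poineau and Turchetti \cite{PT22} assemble the Gerritzen--Herrlich spaces and complex Schottky space into one Berkovich space $\calS_g$ over $\Z$.

Each of these constructions begins by replacing the surface group with $F_g$. Its relation to $\calT_{g,\C}$ is therefore an analogy, and the Archimedean fiber of $\calS_g$ is only a quotient of $\calT_{g,\C}$ by a very large group. The introduction of \cite{Uli21} asks for a direct link between $\calT_{g,\C}$ and the tropical theory, and for a treatment of tropicalization that covers Archimedean and non-Archimedean places together. This leads to the following question.

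\begin{quotation}
\emph{Does classical Teichm\"uller space determine its non-Archimedean and tropical analogues?}
\end{quotation}

For Mumford curves and Outer space we show that it does, once we remember the integral structure at one cusp.

\subsection*{Integral functions on Teichm\"uller space}
Let $P$ be a pants decomposition of $\Sigma$. Pinching its curves gives a stable curve made of copies of $(\PP^1;0,1,\infty)$. This curve is defined over $\Z$, and so is its universal deformation, with plumbing parameters $q_1,\ldots,q_d$ (see \cite{IN97, Ich00} and Section \ref{section_cusps}). We call a holomorphic function $f$ on $\calT_{g,\C}$ \emph{integral at $P$} if near this cusp
\begin{equation*}
f=\sum_{n\in\Z^d}a_nq^n\qquad\textrm{with all } a_n\in\Z \ .
\end{equation*}
Such functions form a ring $\calR_g$, which we endow with the topology of uniform convergence on compact subsets of $\calT_{g,\C}$.

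Let $V$ be the handlebody with boundary $\Sigma$ in which the curves of $P$ bound discs. A \emph{meridian} is an essential simple closed curve that bounds a disc in $V$. The Dehn twists about all meridians generate the \emph{twist group} $\Lambda\subseteq \MCG_g$, and $\calT_{g,\C}/\Lambda$ is complex marked Schottky space $\calS_g(\C)$. The definition of $\calR_g$ asks only for invariance under the $d$ commuting twists about $P$, whereas $\Lambda$ is not even finitely generated \cite{McC85}.

\begin{maintheorem}\label{thm_functions}
Every $f\in\calR_g$ is invariant under $\Lambda$ and integral at every pants decomposition by meridians. The induced function on $\calS_g(\C)$ extends uniquely to an analytic function on $\calS_g$, and this defines an isomorphism of topological rings
\begin{equation*}
\calR_g\xrightarrow{\ \sim\ }\calO(\calS_g) \ .
\end{equation*}
\end{maintheorem}

So a complex function with one integral expansion has a value at every marked Mumford curve, over every non-Archimedean field and in every characteristic.

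\subsection*{The spectrum}
For a topological ring $R$ let $\Sp R$ be the set of continuous multiplicative seminorms on $R$, with the topology of pointwise convergence. Let $\calA_g\subseteq\calO(\calS_g)$ be the subring generated by the cross-ratios of fixed points of elements of the universal Schottky group.

\begin{maintheorem}\label{thm_spectrum}
The subring $\calA_g$ is dense in $\calR_g$, and evaluation is a homeomorphism
\begin{equation*}
\calS_g\xrightarrow{\ \sim\ }\Sp\calR_g \ .
\end{equation*}
\end{maintheorem}

The right hand side is defined without reference to free groups or to Mumford's uniformization. One may read Theorem \ref{thm_spectrum} as saying that $\calS_g$ is the envelope of holomorphy of $\calT_{g,\C}$ over $\Z$.

\subsection*{Tropicalization}
For $\gamma\in F_g-\{1\}$ let $\beta_\gamma\in\calA_g$ be its multiplier. We identify a point of $\CV_g$, with no normalization of the volume, with its length function on $F_g$.

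\begin{maincorollary}\label{cor_trop}
Let $L$ be $\C$ or a complete non-Archimedean field. Continuous ring homomorphisms $\calR_g\rightarrow L$ correspond bijectively to conjugacy classes of Schottky representations $F_g\rightarrow\PGL_2(L)$. The map
\begin{equation*}
x\longmapsto\big(-\log\vert\beta_\gamma(x)\vert\big)_{\gamma}
\end{equation*}
sends the non-Archimedean part of $\Sp\calR_g$ onto $\CV_g$.
\end{maincorollary}

On marked Mumford curves this is the tropicalization map of \cite{Uli21}.

\subsection*{The operation of $\Out(F_g)$}
For $g\geq 3$, Royden's theorem \cite{Roy71} identifies the biholomorphic automorphisms of $\calT_{g,\C}$ with $\MCG_g$. Over $\Z$ the modular group changes.

\begin{maincorollary}\label{cor_aut}
For $g\geq 3$ the automorphism group of the topological ring $\calR_g$ is $\Out(F_g)$.
\end{maincorollary}

\subsection*{Denominators}
Theorem \ref{thm_functions} also constrains expansions with fractional exponents.

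\begin{maincorollary}\label{cor_denominators}
Let $f$ be holomorphic on $\calT_{g,\C}$. Suppose that at $P$ it is a Laurent series in $q_1^{1/N},\ldots,q_d^{1/N}$ whose coefficients are rational with bounded denominators. Then $f$ is invariant under $[\Lambda,\Lambda]\Lambda^N$.
\end{maincorollary}

This applies to Teichm\"uller modular forms of integral weight on any subgroup of finite index. Indeed, their automorphy factor is trivial on $\Lambda$ when the $a$-cycles are meridians.

\subsection*{Complements and remarks}
\begin{enumerate}[1.]
\item The arithmetic input is P\'olya's rationality theorem \cite{Pol28}, applied on the one-dimensional boundary strata $M_{0,4}$. Arguments of this kind on $\PP^1-\{0,1,\infty\}$ and on arithmetic surfaces are due to Ihara \cite{Iha94}, Bost \cite{Bos99}, Bost--Charles \cite{BC22}, and Calegari--Dimitrov--Tang \cite{CDT25}. The last of these papers names mapping class groups as a further direction. We use such an argument to carry integrality from one maximal cone of Outer space to the next.

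\item Ichikawa \cite{Ich00, Ich20} constructs the integral expansions, compares them at different cusps, and glues them into a universal Mumford curve. His applications concern objects that are already defined on moduli space or on Schottky space, such as modular forms of level one and periods. In Theorem \ref{thm_functions} the descent to Schottky space is part of the conclusion. In genus one there is nothing to descend, and the corresponding ring consists of convergent arithmetic series as studied by Harbater \cite{Har84}.

\item Integrality is needed at every prime. Let $c$ be a cross-ratio that is a local equation for the smoothing of a non-loop edge at $P$, as in Section \ref{section_genuszero}. Then $(1-c)^{1/p}$ is holomorphic on $\calT_{g,\C}$ and has coefficients in $\Z[1/p]$. It is not invariant under $\Lambda$, because $1-c$ vanishes to order one along a boundary divisor at an adjacent cusp.

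\item We recover only the Mumford locus of the space in \cite{Uli21}. By Theorem \ref{thm_spectrum}, integral functions see nothing more. We do not construct the tempered or perfectoid Teichm\"uller spaces proposed there. Corollary \ref{cor_denominators} does not assert that the stabilizer of a modular form is a congruence subgroup.
\end{enumerate}

\section{Schottky space and its cusps}

This section collects the results that we quote and introduces the two kinds of coordinates used in the proofs. We write $\Vert h\Vert_K$ for the supremum of $\vert h\vert$ on a set $K$.

\subsection{Analytic spaces over $\Z$}
The points of $\A^{n,an}_\Z$ are the multiplicative seminorms on $\Z[T_1,\ldots,T_n]$. An analytic function is locally a uniform limit of rational functions without poles \cite[Section 1.5]{Ber90}. The Archimedean points are the seminorms $h\mapsto\vert h(z)\vert^\epsilon$, where $0<\epsilon\leq 1$ and $z\in\C^n$ is taken up to conjugation. They form an open subset, on which a holomorphic function with $f(\overline z)=\overline{f(z)}$ defines an analytic function. Rings of analytic functions carry the topology of uniform convergence on compact sets.

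\begin{theorem}[\cite{Poi10, Poi13, LP24}]\label{thm_Cartan}
The structure sheaf of $\A^{n,an}_\Z$ is coherent. Let $\overline{D}(r)=\{\vert T_j\vert\leq r_j\}$ be a closed polydisc with $r_j>0$.
\begin{enumerate}[(i)]
\item We have $H^1(\overline{D}(r),\mathcal{F})=0$ for every coherent sheaf $\mathcal{F}$ on a neighborhood of $\overline{D}(r)$.
\item Every analytic function near $\overline{D}(r)$ is the sum of a series $\sum a_kT^k$ with $a_k\in\Z$ and $\sum\vert a_k\vert r^k<\infty$.
\end{enumerate}
\end{theorem}

We use this theorem only in Proposition \ref{prop_density}.

\subsection{Koebe coordinates}\label{section_Koebe}
Let $B=(\gamma_1,\ldots,\gamma_g)$ be a basis of $F_g$. In a Schottky representation, $\gamma_i$ has an attracting fixed point $\alpha_i$, a repelling fixed point $\alpha_{-i}$, and a multiplier $\beta_i$. It multiplies the coordinate $w_i(z)=(z-\alpha_i)/(z-\alpha_{-i})$ by $\beta_i$. The \emph{Koebe coordinates} $(\alpha,\beta)$ generate the ring
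\begin{equation*}
A_B=\calO(M_{0,2g})[\beta_1^{\pm 1},\ldots,\beta_g^{\pm 1}] \ .
\end{equation*}
Here and below $M_{0,m}$ is the affine scheme over $\Z$, and $\calO(M_{0,m})$ is its coordinate ring. A multiplier is a cross-ratio of fixed points, so $A_B\subseteq\calA_g$.

By \cite{PT22}, after three fixed points are put at $0,1,\infty$, the Koebe coordinates of any basis identify $\calS_g$ with an open subset of $\A^{d,an}_\Z$. The fixed points and the multiplier of every $\gamma\neq 1$ are analytic on $\calS_g$. Put
\begin{equation*}
\nu_i=\nu_{-i}=\max_{j,k\neq\pm i}\big\vert\beta_i\,w_i(\alpha_j)/w_i(\alpha_k)\big\vert \ .
\end{equation*}

\begin{lemma}\label{lemma_circles}
The domain $W(B)=\{0<\nu_i<1/9\textrm{ for all }i\}\subseteq M_{0,2g}(\C)\times\C^g$ lies in $\calS_g(\C)$. It carries a continuous family of Schottky circles for $B$.
\end{lemma}

\begin{proof}
For $i=\pm1,\ldots,\pm g$ let $D_i$ be the disc $\vert w_i(z)\vert\leq\nu_i^{1/2}\min_{k\neq\pm i}\vert w_i(\alpha_k)\vert$. It is disjoint from $D_{-i}$ and contains no $\alpha_k$ with $k\neq i$. The element $\gamma_i$ maps the complement of $D_{-i}$ onto the interior of $D_i$.

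Suppose that $D_i$ and $D_j$ have a common point, with $j\neq\pm i$, and move this point to $\infty$. Put $\delta=\vert\alpha_i-\alpha_j\vert$. The defining inequalities give
\begin{equation*}
\vert\alpha_j-\alpha_{-i}\vert\leq\delta/3,\qquad\vert\alpha_i-\alpha_{-j}\vert\leq\delta/3,\qquad\vert\alpha_{-j}-\alpha_{-i}\vert\leq\vert\alpha_{-j}-\alpha_i\vert/3\leq\delta/9 \ .
\end{equation*}
Hence $\delta\leq 7\delta/9$, which is absurd.
\end{proof}

All inner vertices of our trees have valence at least three. Let $T$ be a tree with leaves $\pm1,\ldots,\pm g$. Joining the leaves $i$ and $-i$ into an edge $e_i$ gives a graph $G_T$, which is marked by $B$. A marked graph of this form is \emph{adapted to $B$}. By choosing a spanning tree, one sees that every marked graph is adapted to some basis.

A basis is \emph{good} for a non-Archimedean point if $\nu_i<1$ for all $i$ at that point. We recall the theory of good fundamental domains \cite{Ger74}, \cite[Chapter I]{GvdP80}. Over a non-Archimedean field, all Koebe coordinates with $0<\nu_i<1$ define a Schottky group. Its marked skeleton is $G_T$, where $T$ is the tree spanned by the $\alpha_j$, and the length of $e_i$ is $-\log\nu_i$. Conversely, $B$ is good whenever the marked skeleton is adapted to $B$.

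\subsection{Integral Laurent series}
Let $\Z\{q\}$ be the ring of power series in $q_1,\ldots,q_n$ with integer coefficients that converge near $0\in\C^n$. A \emph{punctured polydisc} is a set $\{0<\vert q_j\vert<r\textrm{ for all }j\}$. A holomorphic function on it is \emph{integral} if its Laurent coefficients are integers. An \emph{integral coordinate system} is a tuple $q_j'=q^{m_j}u_j$, where $u_j\in\Z\{q\}^\times$ and $m_1,\ldots,m_n$ is a basis of $\Z^n$.

\begin{lemma}\label{lemma_Laurent}
Let $f$ be holomorphic on a punctured polydisc.
\begin{enumerate}[(i)]
\item If $f$ is a uniform limit of integral functions on one torus $\{\vert q_j\vert=r_j\}$, then $f$ is integral. In particular, integral functions form a ring.
\item Integrality can be tested in any integral coordinate system.
\item Let $f$ be integral, and let $y$ be a tuple in a complete non-Archimedean field with $0<\vert y_j\vert<1$. Then the Laurent series of $f$ converges at $y$. If the complex torus $K=\{\vert q_j\vert=\vert y_j\vert^N\}$ lies in the polydisc, then $\vert f(y)\vert^N\leq\Vert f\Vert_K$.
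\end{enumerate}
\end{lemma}

\begin{proof}
Laurent coefficients are integrals over the torus and $\Z$ is closed in $\C$, which gives (i). In (ii) a monomial substitution reduces us to $q_j'=q_ju_j$. The inverse substitution has the same form, and we apply (i) to the partial sums of the Laurent series. For (iii) put $r_j=\vert y_j\vert^N$. A non-zero integer coefficient $a_k$ satisfies $\vert a_ky^k\vert^N\leq r^k\leq\vert a_k\vert_\infty r^k$. The right hand side tends to zero and is at most $\Vert f\Vert_K$.
\end{proof}

\subsection{Cusp charts}\label{section_cusps}
Let $G$ be a trivalent graph marked by $F_g$. Attach a copy of $\PP^1$ to each vertex and place its three half-edges at $0,1,\infty$. For a half-edge $h$ choose a coordinate $z_h$ that sends the point of $h$ to $0$ and the other two points to $1$ and $\infty$. For each edge $e=\{h,\overline h\}$ glue by
\begin{equation*}
z_hz_{\overline h}=q_e \ .
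\end{equation*}
Composing these M\"obius transformations along loops gives a representation $\rho_q$ of $F_g$. It is a Schottky representation on a small complex punctured polydisc, and over a non-Archimedean field whenever $0<\vert q_e\vert<1$. The following lemma is due to Ichikawa \cite[Section 1]{Ich00}. We include the short proof in our coordinates.

\begin{lemma}\label{lemma_crossratio}
The cross-ratio of the limit points of $\rho_q$ at four distinct ends $\xi_1,\ldots,\xi_4$ of the universal cover of $G$ is $q^mu$ with $u\in\Z\{q\}^\times$. Here $m_e$ counts, with sign, the edges over $e$ that lie on both geodesics $(\xi_1,\xi_2)$ and $(\xi_3,\xi_4)$. The same series computes the cross-ratio over non-Archimedean fields.
\end{lemma}

\begin{proof}
Let $h$ be a half-edge of the universal cover and $\xi$ an end that does not lie beyond $h$. Let $p_h(\xi)$ be the value of $1/z_h$ at the limit point of $\xi$. If the ray to $\xi$ starts with the half-edge $k$, lying over $e$, then
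\begin{equation*}
p_h(\xi)=\mu\big(q_e\,p_{\overline k}(\xi)\big),\qquad \mu(z)\in\Big\{z,\ \frac{z}{z-1},\ 1-z,\ \frac1{1-z}\Big\} \ .
\end{equation*}
This recursion is a contraction $q$-adically, for small complex $q$, and for non-Archimedean $\vert q_e\vert<1$. So $p_h(\xi)\in\Z\{q\}$.

If the rays to $\xi$ and $\xi'$ separate at once, the constant terms of $p_h(\xi)$ and $p_h(\xi')$ are $0$ and $1$ in some order. Moreover $(\mu(z)-\mu(z'))/(z-z')$ is a unit of $\Z\{z,z'\}$. By induction, $p_h(\xi)-p_h(\xi')$ is a unit times the product of the $q_e$ over the edges that the two rays share. Now choose $h$ with none of the $\xi_i$ beyond it.
\end{proof}

Fix an identification $\pi_1(V)\simeq F_g$. The mapping class group of $V$ surjects onto $\Out(F_g)$ with kernel $\Lambda$ (see \cite{Luf78, Hen20}), and $\calT_{g,\C}\rightarrow\calS_g(\C)$ is the universal covering with deck group $\Lambda$ (see \cite{Ber75, Hej75}). The dual graph $G$ of a pants decomposition $P'$ by meridians is marked by $F_g$.

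The map $q\mapsto\rho_q$ lifts to a map from the universal cover of the punctured polydisc to $\calT_{g,\C}$, in such a way that the necks are the curves of $P'$. The lift is unique up to deck transformations, and these correspond to the Dehn twists about $P'$. We call it the \emph{cusp chart} at $P'$.

\begin{definition}
A holomorphic function on $\calT_{g,\C}$ is \emph{integral at $P'$} if its pullback to the cusp chart comes from an integral function on the punctured polydisc.
\end{definition}

By Lemma \ref{lemma_crossratio}, the elements of $\calA_g$ are integral at every $P'$. In Section \ref{section_descent} we find an integral coordinate system that consists of products of cross-ratios. So the definition does not depend on the choice of the $z_h$.

\section{Rationality in genus zero}\label{section_genuszero}

We first prove the analogue of Theorem \ref{thm_functions} for $M_{0,m}$. In this case all integral functions turn out to be algebraic.

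\subsection{Charts along boundary strata}\label{section_treecharts}
Let $T$ be a tree with $m$ leaves, and let $M_T=\prod_vM_{0,\val(v)}$ be the corresponding stratum of $\Mbar_{0,m}$. We recall its standard chart. Choose a leaf as the root and put it at $\infty$. At each inner vertex $v$, put the direction of the root at $\infty$ and two further directions at $0$ and $1$. Let $a_{v,j}\in\calO(M_T)$ be the position of the direction from $v$ to the leaf $j$.

Take a variable $s_e$ for each inner edge, and let $s_v$ be the product of the $s_e$ between the root and $v$. Set $\alpha_j=\sum_va_{v,j}s_v$, where $v$ runs over the inner vertices between the root and $j$. If the paths to $j$ and $k$ separate at $v$, then
\begin{equation}\label{eq_difference}
\alpha_j-\alpha_k=s_v\,(a_{v,j}-a_{v,k})\,\Delta_{jk}\qquad\textrm{with }\Delta_{jk}\in1+(s)\calO(M_T)[s] \ .
\end{equation}
We have $\Delta_{jk}=1$ if both paths always take the direction $0$ after leaving $v$. So the $s_e$ and the non-zero $a_{v,j}$ are ratios of differences of the $\alpha_j$. With $\Delta=\prod\Delta_{jk}$ this gives
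\begin{equation}\label{eq_chart}
\calO(M_{0,m})=\calO(M_T)[s^{\pm1},\Delta^{-1}] \ .
\end{equation}

If $T$ is trivalent, then $\calO(M_T)=\Z$ and the $s_e$ are coordinates at a point of $\Mbar_{0,m}$, which we call a \emph{cusp}. By \eqref{eq_chart}, the elements of $\calO(M_{0,m})$ are integral there, and each unit is a monomial times a unit of $\Z\{s\}$. Hence $m-3$ units form an integral coordinate system as soon as their orders along the boundary divisors through the cusp form a unimodular matrix.

\subsection{Domination by complex points}

\begin{lemma}\label{lemma_domination}
Let $M$ be a product of schemes $M_{0,m}$, and let $C$ be a compact subset of its analytification over $\Z$. There is a compact set $K\subseteq M(\C)$ with $\Vert h\Vert_C\leq\Vert h\Vert_K$ for all $h\in\calO(M)$. In particular, there is a compact $K$ with $\Vert h\Vert_K\geq1$ for all $h\neq0$.
\end{lemma}

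\begin{proof}
Write a fiber of $M_{0,m}\rightarrow M_{0,m-1}$ as $\A^1-\{x_1,\ldots,x_{m-2}\}$, with coordinate $z$. The sections $x_j$ are disjoint. So $z+\sum_j(z-x_j)^{-1}$ defines a finite locally free map $M_{0,m}\rightarrow M_{0,m-1}\times\A^1$. By iterating and taking products we obtain a finite locally free map $\Phi\colon M\rightarrow\A^n_\Z$, of some degree $\ell$.

Choose $r>0$ with $\Vert\Phi_j\Vert_C\leq r/2$, and let $K$ be the preimage of the closed complex polydisc of radius $r$. Let $X^\ell+c_1X^{\ell-1}+\cdots+c_\ell$ be the characteristic polynomial of $h$ with respect to $\Phi$. Each $c_k$ is a polynomial with integer coefficients, bounded on this polydisc by $2^\ell\Vert h\Vert_K^k$. Every multiplicative seminorm on $\Z$ is bounded by the usual absolute value. So Cauchy's estimates give $\Vert c_k\circ\Phi\Vert_C\leq2^{n+\ell}\Vert h\Vert_K^k$.

It follows that $\Vert h\Vert_C\leq2^{n+\ell+1}\Vert h\Vert_K$. Applying this to the powers of $h$ removes the constant. For the last claim let $C$ consist of the trivial norm on the domain $\calO(M)$.
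\end{proof}

\subsection{P\'olya's theorem on $M_{0,m}$}
P\'olya's theorem \cite{Pol28} says the following. If a power series with integer coefficients extends holomorphically to a simply connected domain of conformal radius greater than $1$ at the origin, then it is a rational function. We apply it to $\C-[1,\infty)$, which has conformal radius $4$.

Let $\widetilde M$ be the universal cover of $M_{0,m}(\C)$. A \emph{cusp of $\widetilde M$} is a component of the preimage of a small punctured polydisc at a cusp. The cusps of $\widetilde M$ correspond to the pants decompositions of the sphere with $m$ punctures.

\begin{proposition}\label{prop_Polya}
A holomorphic function $h$ on $\widetilde M$ that is integral at one cusp lies in $\calO(M_{0,m})$.
\end{proposition}

\begin{proof}
We argue by induction on $m$. The case $m=3$ is trivial.

\emph{Step 1: moving to an adjacent cusp.} Suppose that $h$ is integral at a cusp with tree $T$. Contract an inner edge $e_0$ to obtain a tree $T'$, so that $M_{T'}=M_{0,4}$. Write $(\lambda,s')$ for the chart of $T'$, with $\lambda$ a cross-ratio that vanishes at $T$. By \eqref{eq_difference}, up to units of $\Z\{s\}$ we have $\lambda=s_{e_0}$ and $s_e'=s_es_{e_0}^{k_e}$ for some integers $k_e$. So $(\lambda,s')$ is an integral coordinate system at $T$.

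The chart identifies a domain $\{0<\vert s_e'\vert<\epsilon(\lambda)\}$ over $M_{0,4}(\C)$, with $\epsilon$ continuous, with an open subset of $M_{0,m}(\C)$. Continue $h$ along this domain. It is invariant under the loops around $s'_e=0$, so it has a locally uniformly convergent expansion
\begin{equation}\label{eq_Fcurve}
h=\sum_nh_n(\lambda)\,(s')^n \ .
\end{equation}
Each $h_n$ is holomorphic on the universal cover of $\C-\{0,1\}$, and its initial branch is an integral Laurent series at $\lambda=0$. The principal part of this series is an entire function of $1/\lambda$ with integer coefficients, hence a polynomial.

The initial branch is single-valued near $0$, and therefore on $\C-(\{0\}\cup[1,\infty))$. By P\'olya's theorem $h_n$ is rational. Its poles lie in $\{0,1,\infty\}$, so $\lambda^a(1-\lambda)^ah_n$ is a polynomial for large $a$, with integer coefficients. Thus $h_n\in\calO(M_{0,4})$, and every term of \eqref{eq_Fcurve} lies in $\calO(M_{0,m})$.

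Now take any cusp of $\widetilde M$ whose pants decomposition differs from the given one only in the curve $e_0$. In its polydisc, choose a torus on which the parameter of the new curve has a fixed small modulus and the other parameters are much smaller. The series \eqref{eq_Fcurve} converges uniformly near this torus. So $h$ is single-valued on the new punctured polydisc, and it is integral there by Lemma \ref{lemma_Laurent}(i).

\emph{Step 2: descent.} Any two pants decompositions are connected by such moves \cite{HT80}, so $h$ is integral at every cusp. By the identity theorem it is invariant under every Dehn twist. These generate $\pi_1(M_{0,m}(\C))$, so $h$ is a function on $M_{0,m}(\C)$.

\emph{Step 3: algebraicity.} Use the coordinate $z$ on the fibers of $M_{0,m}\rightarrow M_{0,m-1}$, and expand $h=\sum_kc_k\,(z-x_j)^k$ near the section $x_j$. The $c_k$ are holomorphic on $M_{0,m-1}(\C)$.

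Take a cusp of $M_{0,m-1}$. Its coordinates together with $z-x_j$ form an integral coordinate system at the cusp of $M_{0,m}$ where $z$ collides with $x_j$. So $c_k$ is integral at a cusp, and $c_k\in\calO(M_{0,m-1})$ by induction. By Cauchy's estimates, $c_k\rightarrow0$ uniformly on compact sets as $k\rightarrow-\infty$. Lemma \ref{lemma_domination} then shows that $c_k=0$ for $k\ll0$.

The same argument applies at $\infty$, with the coordinate $1/z$. By Liouville's theorem, $h$ is the sum of its principal parts at the $x_j$ and its polynomial part at $\infty$. All of these lie in $\calO(M_{0,m})$.
\end{proof}

\section{Descent to Schottky space}\label{section_descent}

We now cut $\Sigma$ along $g$ meridians and apply Proposition \ref{prop_Polya} to the resulting planar surface.

\subsection{Cut systems}
A \emph{cut system} is a set of $g$ disjoint meridians with connected complement. Once oriented and numbered, it determines a basis $B$ of $F_g$ up to conjugation. Every basis arises in this way.

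Let $\widetilde W$ be the universal cover of $W(B)$. Lift it to $\calT_{g,\C}$ so that the circles of Lemma \ref{lemma_circles} represent the cut system. We have $\pi_1(W(B))=\Z^g\times\pi_1(M_{0,2g}(\C))$. The first factor gives the Dehn twists about the cut system, and the second is the pure mapping class group of its complement. So $\pi_1(W(B))$ surjects onto the stabilizer of the oriented and numbered cut system \cite[Section 3.6]{FM12}. Hence the image of $\widetilde W$ contains every point over $W(B)$ at which the circles represent the cut system.

Let $P'$ be a pants decomposition that contains the cut system. Its curves are meridians, and its dual graph is $G_T$ for a trivalent tree $T$. Let $[i,-i]$ denote the set of inner edges of $T$ between the leaves $i$ and $-i$. By Lemma \ref{lemma_crossratio}, up to units of $\Z\{q\}$ we have
\begin{equation}\label{eq_Koebeintegral}
s_e=q_e\qquad\textrm{and}\qquad\beta_i=q_{e_i}\prod_{e\in[i,-i]}q_e \ .
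\end{equation}
So $(s,\beta)$ is an integral coordinate system at $P'$.

The same lemma shows that $\nu_i$ is comparable with $\vert q_{e_i}\vert$. So a small cusp chart lies over $W(B)$. For the appropriate half-edge $h$ of $e_i$, the circle $\partial D_i$ surrounds $z_h=0$ at a distance comparable with $\vert q_{e_i}\vert^{1/2}$. It is therefore a core of the neck $e_i$. We conclude that the cusp chart at $P'$ factors through $\widetilde W$.

\subsection{Propagation of integrality}

\begin{proposition}\label{prop_descent}
Every $f\in\calR_g$ is invariant under $\Lambda$ and integral at every pants decomposition by meridians. For every basis $B$, the induced function on $W(B)$ is the locally uniform sum of a series
\begin{equation}\label{eq_Koebeseries}
\sum_{n\in\Z^g}f_{B,n}(\alpha)\,\beta^n\qquad\textrm{with }f_{B,n}\in\calO(M_{0,2g}) \ .
\end{equation}
\end{proposition}

\begin{proof}
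Suppose that $f$ is integral at a pants decomposition $P'$ by meridians, and choose any cut system in $P'$. By the identity theorem, $f$ is invariant under the twists about the curves of $P'$. So its pullback to $\widetilde W$ has a Laurent expansion $\sum_nf_n\beta^n$, with $f_n$ holomorphic on the universal cover of $M_{0,2g}(\C)$.

By \eqref{eq_Koebeintegral} and Lemma \ref{lemma_Laurent}(ii), each $f_n$ is integral at one cusp. Proposition \ref{prop_Polya} gives $f_n\in\calO(M_{0,2g})$. Thus $f$ is a locally uniform limit on $\widetilde W$ of elements of $A_B$. By Lemmas \ref{lemma_Laurent}(i) and \ref{lemma_crossratio}, it is integral at every pants decomposition that contains this cut system.

Any two cut systems of $V$ are joined by a chain in which consecutive ones can be realized without crossings \cite{Waj98, Hen20}. Two such systems lie in a common pants decomposition. Starting at $P$, we therefore reach every cut system, and so every pants decomposition by meridians. Every meridian occurs in one of these. Hence $f$ is invariant under $\Lambda$.
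\end{proof}

\section{Continuation to the non-Archimedean fibers}

In this section we show that the series \eqref{eq_Koebeseries} converge near the non-Archimedean points of $\calS_g$, and that their sums glue.

\subsection{A uniform estimate}

\begin{lemma}\label{lemma_estimate}
Let $x\in\calS_g$ be non-Archimedean, and let $B$ be good for $x$. There are a neighborhood $U$ of $x$ in $\calS_g$, an integer $N\geq1$, and a compact set $K\subseteq W(B)$ such that
\begin{equation*}
\vert h(x')\vert^N\leq\Vert h\Vert_K\qquad\textrm{for all }h\in A_B\textrm{ and }x'\in U \ .
\end{equation*}
Moreover, we may assume that all Archimedean points of $U$ come from $W(B)$.
\end{lemma}

\begin{proof}
Let $T$ be the tree spanned by the $\alpha_j(x)$. Put $t_i=\beta_i\prod_{e\in[i,-i]}s_e^{-1}$ and $y=(s,t)$. By \eqref{eq_chart} we have
\begin{equation*}
A_B=\calO(M_T)[y^{\pm1},\Delta^{-1}] \ .
\end{equation*}
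By \eqref{eq_difference}, each $\beta_iw_i(\alpha_j)/w_i(\alpha_k)$ is the product of $t_i$, a monomial in $s$ with non-negative exponents, a unit of $\calO(M_T)$, and some factors of $\Delta$ or their inverses. The monomial is $1$ for suitable $j$ and $k$ that branch off at the two ends of $[i,-i]$. At $x$ the cross-ratios that generate $\calO(M_T)$ have absolute value $1$, and $0<\vert s_e\vert<1$. So $\vert t_i(x)\vert=\nu_i(x)$, and all the numbers $r_e=\vert y_e(x)\vert$ lie in $(0,1)$.

Apply Lemma \ref{lemma_domination} to the compact set on which these cross-ratios have absolute value at most $2$. This gives a compact set $K_T\subseteq M_T(\C)$. Put
\begin{equation*}
K=K_T\times\big\{r_e^N/4\leq\vert y_e\vert\leq4r_e^N\textrm{ for all }e\big\} \ .
\end{equation*}
For large $N$ we have $\Vert1-\Delta\Vert_K<1$ and, by the previous paragraph, $K\subseteq W(B)$. Fix such an $N$. Let $U$ be the neighborhood of $x$ on which $\vert2\vert^N<2$, the $N$-th powers of the absolute values of these cross-ratios are less than $2$, and $r_e^N/2<\vert y_e\vert^N<2r_e^N$.

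For $x'\in U$, the first condition ensures that $\vert\cdot(x')\vert^N$ is again a multiplicative seminorm. Let $h=\sum c_ny^n$ be a Laurent polynomial over $\calO(M_T)$. By the choice of $K_T$ and Cauchy's estimates,
\begin{equation*}
\vert h(x')\vert^N\leq\sum_n\Vert c_n\Vert_{K_T}\vert y^n(x')\vert^N\leq\sum_n2^{-\sum_e\vert n_e\vert}\,\Vert h\Vert_K\leq3^d\,\Vert h\Vert_K \ .
\end{equation*}
Taking powers of $h$ removes the constant. In particular $\vert(1-\Delta)(x')\vert<1$, so $\sum_k(1-\Delta)^k$ converges to $\Delta^{-1}$ both on $K$ and at $x'$. The inequality therefore holds on all of $A_B$.

Finally, shrink $U$ so that $\nu_i\leq c<1$ on $U$, and so that the exponent $\epsilon$ of each of its Archimedean points satisfies $c^{1/\epsilon}<1/9$. These points then come from $W(B)$.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop_extension}
There is a continuous ring homomorphism $E\colon\calR_g\rightarrow\calO(\calS_g)$ such that $E(f)$ induces $f$ on $\calS_g(\C)$. It is the identity on $\calA_g$.
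\end{proposition}

\begin{proof}
Let $f\in\calR_g$, viewed on $\calS_g(\C)$. The identity $f(\overline z)=\overline{f(z)}$ holds on $W(B)$ by \eqref{eq_Koebeseries}, and hence everywhere. So $f$ defines an analytic function on the Archimedean part of $\calS_g$.

Let $x$, $B$, $U$, $N$, $K$ be as in Lemma \ref{lemma_estimate}. The series \eqref{eq_Koebeseries} converges uniformly on $K$, and hence on $U$. Its sum $f_B$ is analytic on $U$. It agrees with $f$ at the Archimedean points of $U$, and
\begin{equation}\label{eq_continuity}
\Vert f_B\Vert_U^N\leq\Vert f\Vert_K \ .
\end{equation}
It remains to see that $f_B(x)=f_{B'}(x)$ if $B$ and $B'$ are both good for $x$. We check this after base change to a complete, algebraically closed, non-trivially valued field $L$.

First let $G$ be a trivalent marked graph adapted to both bases, and let $f_G$ be the integral Laurent series $f(\rho_q)$. Both series \eqref{eq_Koebeseries} converge to $f_G$ on a small complex punctured polydisc. By Lemmas \ref{lemma_Laurent}(iii) and \ref{lemma_crossratio},
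\begin{equation}\label{eq_agree}
f_B(\rho_q)=f_G(q)=f_{B'}(\rho_q)
\end{equation}
on the whole punctured open unit polydisc over $L$. By \eqref{eq_Koebeintegral}, the points $\rho_q$ fill a non-empty open subset of Schottky space over $L$.

Now let $T$ be the tree of $x$ with respect to $B$. Let $Z$ be the open set of points for which $B$ is good and whose tree contracts onto $T$. The marked skeleton of such a point collapses along a forest onto that of $x$. So it is adapted to $B'$, and $B'$ is good on all of $Z$.

The set $Z$ is connected. Indeed, the closure of $M_T$ in $\Mbar_{0,2g}$ is smooth with geometrically connected fibers. The tube of its special fiber is locally the product of an affinoid with smooth irreducible reduction and an open polydisc, so this tube is connected. It stays connected when the boundary divisor is removed, and $Z$ is a bundle of punctured open polydiscs over what remains.

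The set $Z$ contains the punctured polydisc of $G_{T'}$ for any trivalent tree $T'$ that contracts onto $T$. By \eqref{eq_agree} and the identity theorem, $f_B=f_{B'}$ on $Z$.

So the functions $f$ and $f_B$ glue to an analytic function $E(f)$. Locally $E$ is the extension by continuity of the identity of $A_B$, so it is a ring homomorphism. It is continuous by \eqref{eq_continuity}. If $f\in\calA_g$, then $f(\rho_q)=f_G(q)$ over $L$ by Lemma \ref{lemma_crossratio}. The same use of the identity theorem gives $E(f)=f$.
\end{proof}

\section{Approximation and the spectrum}

We determine the spectrum of $\calA_g$ directly and then prove that $\calA_g$ is dense. The results of the introduction follow from these two facts.

\subsection{The spectrum of the ring of cross-ratios}
Give $\calA_g$ the topology induced from $\calR_g$.

\begin{proposition}\label{prop_characters}
Let $L$ be a complete non-Archimedean field or $(\C,\vert\cdot\vert^\epsilon)$. Every continuous ring homomorphism $\chi\colon\calA_g\rightarrow L$ is evaluation at a Schottky representation $F_g\rightarrow\PGL_2(L)$.
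\end{proposition}

\begin{proof}
Put three fixed points at $0,1,\infty$. All other fixed points are then elements of $\calA_g$, and the universal representation takes values in $\PGL_2(\calA_g)$. Applying $\chi$ gives a representation $\rho$ over $L$.

For $\gamma\neq1$ the multiplier $\beta_\gamma$ is a unit whose powers tend to zero. Hence $0<\vert\chi(\beta_\gamma)\vert<1$. So $\rho(\gamma)$ is loxodromic, and its attracting fixed point is the image under $\chi$ of the attracting fixed point of $\gamma$. Thus $\chi$ sends each cross-ratio to the corresponding cross-ratio of $\rho$. We have to show that $\rho$ is a Schottky representation.

By continuity there are a compact set $K\subseteq\calS_g(\C)$ and a $\delta>0$ such that $\Vert h\Vert_K<\delta$ implies $\vert\chi(h)\vert\leq1$. Passing to powers, we may take $\delta=1$.

Let $\Vert\gamma\Vert$ be the cyclically reduced word length. The functions $-\log\vert\beta_\gamma\vert$ are positive and pluriharmonic on the connected manifold $\calS_g(\C)$. At a fixed point of $\calS_g(\C)$ they are bounded below by a multiple of $\Vert\gamma\Vert$, since a Schottky group is convex cocompact. Harnack's inequality gives $c>0$ with $\Vert\beta_\gamma\Vert_K\leq e^{-c\Vert\gamma\Vert}$ for all $\gamma\neq1$.

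Hence there is $c'>0$ such that $\Vert\beta_\gamma\beta_1^{-n}\Vert_K<1$ for $n=\lfloor c'\Vert\gamma\Vert\rfloor$. It follows that
\begin{equation}\label{eq_displacement}
\vert\chi(\beta_\gamma)\vert\leq\vert\chi(\beta_1)\vert^{\lfloor c'\Vert\gamma\Vert\rfloor} \ .
\end{equation}

Let $F_g$ act through $\rho$ on hyperbolic $3$-space or on the tree of $\PP^{1,an}_L$. By \eqref{eq_displacement}, translation lengths grow at least linearly in $\Vert\gamma\Vert$. Every reduced word becomes cyclically reduced when a suitable letter is appended. So the displacement of a base point grows at least linearly in the word length (compare \cite{DGLM11}), and the orbit map is a quasi-isometric embedding.

The limit set is therefore a Cantor set in $\PP^1(L)$, and the group acts freely and properly on its complement in the analytic projective line. The group is free and purely loxodromic. So it is a Schottky group, by definition in the non-Archimedean case and by Maskit's theorem \cite{Mas67} over $\C$.
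\end{proof}

\subsection{Approximation by integral polynomials}
The next proof is Oka's classical argument for polynomial approximation, carried out over $\Z$.

\begin{proposition}\label{prop_density}
The subring $\calA_g$ is dense in $\calO(\calS_g)$.
\end{proposition}

\begin{proof}
Let $F\in\calO(\calS_g)$, and let $C\subseteq\calS_g$ be compact and non-empty. The multiplicative seminorms on $\calA_g$ that are bounded by $\Vert\cdot\Vert_C$ form a compact space. By Proposition \ref{prop_extension} they are continuous, so by Proposition \ref{prop_characters} they come from points of $\calS_g$. Restricting them to the Koebe coordinates, we find that the hull
\begin{equation*}
\widehat C=\big\{x\in\calS_g\ \big\vert\ \vert h(x)\vert\leq\Vert h\Vert_C\textrm{ for all }h\in\calA_g\big\}
\end{equation*}
is compact.

Choose an open neighborhood $U$ of $\widehat C$ with compact closure in $\calS_g$. Since $\partial U$ is compact, there are $h_1,\ldots,h_n\in\calA_g$ and radii $r_j>\Vert h_j\Vert_C$ such that $\max_j\vert h_j\vert/r_j>1$ on $\partial U$. After enlarging this list, we may assume that $h_1,\ldots,h_d$ are the coordinates of $\calS_g\subseteq\A_\Z^{d,an}$.

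Let $\Phi=(h_1,\ldots,h_n)$, let $D\subseteq\A_\Z^{n,an}$ be the open polydisc of radius $r$, and let $\pr$ be the projection to the first $d$ coordinates. The set $Y=\Phi(U)\cap D$ equals $\Phi(\overline U)\cap D$, so it is closed in $D$. In $D\cap\pr^{-1}(U)$ it is the zero set of the functions $T_j-h_j\circ\pr$ with $j>d$. These functions, together with the unit ideal on $D-Y$, define a coherent ideal sheaf $\calI$ on $D$. The functions $F\circ\pr$ on $D\cap\pr^{-1}(U)$ and $0$ on $D-Y$ define a section of $\calO_D/\calI$.

Choose $r'$ with $\Vert h_j\Vert_C<r_j'<r_j$. By Theorem \ref{thm_Cartan}, over $\overline D(r')$ this section lifts to a series $\sum a_kT^k$ with $a_k\in\Z$ and $\sum\vert a_k\vert(r')^k<\infty$. Hence $F=\sum a_k\Phi^k$ uniformly on $C$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm_functions}]
The first sentence is Proposition \ref{prop_descent}. Let $F\in\calO(\calS_g)$, and let $f$ be its pullback to $\calT_{g,\C}$. By Proposition \ref{prop_density}, $f$ is a limit of elements of $\calA_g$, so $f\in\calR_g$ by Lemma \ref{lemma_Laurent}(i). Thus pullback is a continuous map $\calO(\calS_g)\rightarrow\calR_g$. It is a left inverse of the continuous map $E$ by construction. It is also a right inverse, because the composition is the identity on the dense subring $\calA_g$.
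\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spectrum}]
Density follows from Theorem \ref{thm_functions} and Proposition \ref{prop_density}. Every $x\in\calS_g$ defines a continuous multiplicative seminorm $f\mapsto\vert E(f)(x)\vert$, and this seminorm depends continuously on $x$. Conversely, by Proposition \ref{prop_characters} an element of $\Sp\calR_g$ agrees on $\calA_g$ with the seminorm of a point of $\calS_g$. By density it agrees with it everywhere. The inverse of evaluation is restriction to the Koebe coordinates, which is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_trop}]
The Koebe coordinates of a Schottky representation over $L$ lie in $L$ and determine its conjugacy class. So the first claim follows from Theorem \ref{thm_functions}, Proposition \ref{prop_characters}, and the density of $\calA_g$. At a non-Archimedean point, $-\log\vert\beta_\gamma\vert$ is the translation length of $\gamma$ on the universal cover of the skeleton. By Section \ref{section_Koebe}, every marked metric graph is such a skeleton over an algebraically closed field with value group $\R$.
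\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_aut}]
The group $\Out(F_g)$ acts on $\calS_g$, and hence on $\calR_g$. Conversely, an automorphism of $\calR_g$ permutes the continuous homomorphisms to $\C$. By Corollary \ref{cor_trop} it induces a bijection of $\calS_g(\C)$, and this bijection determines it. The bijection and its inverse are holomorphic, because the coordinates lie in $\calR_g$.

A lift to $\calT_{g,\C}$ is a mapping class by Royden's theorem, and it normalizes $\Lambda$. A Dehn twist extends over $V$ only if its curve is a meridian \cite{McC06}. So this mapping class permutes the meridians and extends over $V$. Thus the bijection is induced by an element of $\Out(F_g)$. This element is unique, because $\MCG_g$ acts faithfully on $\calT_{g,\C}$ for $g\geq3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_denominators}]
We may assume that the coefficients are integers. The twists about $P$ act on $f$ through $(\Z/N)^d$, so $f$ is a finite sum of holomorphic eigenfunctions $f_\chi$. The expansion of $f_\chi$ consists of the terms of $f$ whose exponents lie in one class modulo $\Z^d$. Hence $f_\chi^N\in\calR_g$, and $f_\chi^N$ is invariant under $\Lambda$ by Theorem \ref{thm_functions}. Since $\calT_{g,\C}$ is connected, $\Lambda$ acts on each non-zero $f_\chi$ through a character of order dividing $N$.
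\end{proof}

\begin{thebibliography}{DGLM11}

\bibitem[BC22]{BC22} J.-B. Bost and F. Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242 (2022).

\bibitem[Ber75]{Ber75} L. Bers, \emph{Automorphic forms for Schottky groups}, Advances in Math. \textbf{16} (1975), 332--361.

\bibitem[Ber90]{Ber90} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs, vol. 33, Amer. Math. Soc., 1990.

\bibitem[Bos99]{Bos99} J.-B. Bost, \emph{Potential theory and Lefschetz theorems for arithmetic surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 241--312.

\bibitem[CDT25]{CDT25} F. Calegari, V. Dimitrov, and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), arXiv:2109.09040.

\bibitem[CV86]{CV86} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

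\bibitem[DGLM11]{DGLM11} T. Delzant, O. Guichard, F. Labourie, and S. Mozes, \emph{Displacing representations and orbit maps}, Geometry, rigidity, and group actions, Univ. Chicago Press, 2011, pp. 494--514.

\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series, vol. 49, Princeton Univ. Press, 2012.

\bibitem[Ger74]{Ger74} L. Gerritzen, \emph{Zur nichtarchimedischen Uniformisierung von Kurven}, Math. Ann. \textbf{210} (1974), 321--337.

\bibitem[Ger83]{Ger83} L. Gerritzen, \emph{$p$-adic Teichm\"uller space and Siegel halfspace}, Study group on ultrametric analysis, 9th year: 1981/82, Exp. No. 26, Inst. Henri Poincar\'e, 1983.

\bibitem[GvdP80]{GvdP80} L. Gerritzen and M. van der Put, \emph{Schottky groups and Mumford curves}, Lecture Notes in Math., vol. 817, Springer, 1980.

\bibitem[Har84]{Har84} D. Harbater, \emph{Convergent arithmetic power series}, Amer. J. Math. \textbf{106} (1984), 801--846.

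\bibitem[Hej75]{Hej75} D. A. Hejhal, \emph{On Schottky and Teichm\"uller spaces}, Advances in Math. \textbf{15} (1975), 133--156.

\bibitem[Hen20]{Hen20} S. Hensel, \emph{A primer on handlebody groups}, Handbook of group actions V, Int. Press, 2020.

\bibitem[Her87]{Her87} F. Herrlich, \emph{Nichtarchimedische Teichm\"ullerr\"aume}, Indag. Math. \textbf{49} (1987), 145--169.

\bibitem[HT80]{HT80} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology \textbf{19} (1980), 221--237.

\bibitem[Ich00]{Ich00} T. Ichikawa, \emph{Generalized Tate curve and integral Teichm\"uller modular forms}, Amer. J. Math. \textbf{122} (2000), 1139--1174.

\bibitem[Ich20]{Ich20} T. Ichikawa, \emph{The universal Mumford curve, and its abelian differentials and periods in arithmetic formal geometry}, arXiv:2010.11517 (2020).

\bibitem[Iha94]{Iha94} Y. Ihara, \emph{Horizontal divisors on arithmetic surfaces associated with Bely\u{\i} uniformizations}, The Grothendieck theory of dessins d'enfants, London Math. Soc. Lecture Note Ser., vol. 200, 1994, pp. 245--254.

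\bibitem[IN97]{IN97} Y. Ihara and H. Nakamura, \emph{On deformation of maximally degenerate stable marked curves and Oda's problem}, J. Reine Angew. Math. \textbf{487} (1997), 125--151.

\bibitem[LP24]{LP24} T. Lemanissier and J. Poineau, \emph{Espaces de Berkovich globaux: cat\'egorie, topologie, cohomologie}, Progress in Mathematics, Birkh\"auser, 2024.

\bibitem[Luf78]{Luf78} E. Luft, \emph{Actions of the homeotopy group of an orientable $3$-dimensional handlebody}, Math. Ann. \textbf{234} (1978), 279--292.

\bibitem[Mas67]{Mas67} B. Maskit, \emph{A characterization of Schottky groups}, J. Analyse Math. \textbf{19} (1967), 227--230.

\bibitem[McC85]{McC85} D. McCullough, \emph{Twist groups of compact $3$-manifolds}, Topology \textbf{24} (1985), 461--474.

\bibitem[McC06]{McC06} D. McCullough, \emph{Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. \textbf{6} (2006), 1331--1340.

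\bibitem[Poi10]{Poi10} J. Poineau, \emph{La droite de Berkovich sur $\Z$}, Ast\'erisque \textbf{334} (2010).

\bibitem[Poi13]{Poi13} J. Poineau, \emph{Espaces de Berkovich sur $\Z$: \'etude locale}, Invent. Math. \textbf{194} (2013), 535--590.

\bibitem[P\'ol28]{Pol28} G. P\'olya, \emph{\"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe}, Math. Ann. \textbf{99} (1928), 687--706.

\bibitem[PT22]{PT22} J. Poineau and D. Turchetti, \emph{Schottky spaces and universal Mumford curves over $\Z$}, Selecta Math. (N.S.) \textbf{28} (2022), arXiv:2107.07884.

\bibitem[Roy71]{Roy71} H. L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Advances in the theory of Riemann surfaces, Ann. of Math. Studies, vol. 66, 1971, pp. 369--383.

\bibitem[Uli21]{Uli21} M. Ulirsch, \emph{A non-Archimedean analogue of Teichm\"uller space and its tropicalization}, Selecta Math. (N.S.) \textbf{27} (2021).

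\bibitem[Waj98]{Waj98} B. Wajnryb, \emph{Mapping class group of a handlebody}, Fund. Math. \textbf{158} (1998), 195--228.

\end{thebibliography}

\end{document}
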